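\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SMAL}{\mathfrak{S}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathsf{D}^{\mathrm{sg}}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Sing}{\mathsf{Sing}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
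\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\modd}{\mathsf{mod}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title[Obstructions to semiorthogonal decompositions via traces]{Obstructions to semiorthogonal decompositions for singular varieties via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalck, Klapproth and Pavic proved that, within two classes of odd-dimensional hypersurface singularities, only nodes can be absorbed by derived categories of finite-dimensional algebras. We give a short proof of their theorem. It has no case distinctions and applies to \emph{all} isolated hypersurface singularities of odd dimension.

The proof compares \emph{traces}. On the singularity category of a finite-dimensional algebra, every trace vanishes on nilpotent endomorphisms. For an odd-dimensional isolated hypersurface singularity, Auslander duality provides a trace which can have this property only if the singularity is a node.
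\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tilting theory describes coherent sheaves on a projective variety $X$ in terms of modules over a finite-dimensional algebra. For singular $X$, a flexible version of this idea is a \emph{Kawamata type semiorthogonal decomposition (KSOD)}, cf.\ \cite{KPS}. This is an admissible semiorthogonal decomposition
\[
\Db(X)=\langle \cp,\Db(R_1),\dots,\Db(R_n)\rangle
\]
with $\cp\subseteq\Perf(X)$ and finite-dimensional algebras $R_i$. Such decompositions exist for certain nodal varieties \cite{KPS} and certain cones \cite{KP}. On the other hand, Kalck--Klapproth--Pavic \cite{KKP} discovered that the analytic type of a single singular point can rule them out. In this article, we give a simpler proof of their result, which also yields a more general statement.

\subsection{Obstructions to categorical absorptions}
The \emph{singularity category} of $X$ is the Verdier quotient $\Dsg(X)=\Db(X)/\Perf(X)$, and $\Dsg(R)$ is defined in the same way for a noetherian ring $R$. We need two notions from \cite[Section 1]{KKP}.

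\begin{defn}\label{D:abs}
Let $s$ be an isolated singular point of a projective variety $X$. An \emph{algebraic categorical absorption} of $s$ is an admissible subcategory $\ca\subseteq\Db(X)$ with the following properties.
\begin{enumerate}
\item It has an admissible semiorthogonal decomposition $\langle\Db(R_1),\dots,\Db(R_n)\rangle$ for some $\C$-algebras $R_i$.
\item\label{I:abs} Every object of $\Db(X)$ with cohomology supported at $s$ becomes isomorphic in $\Dsg(X)$ to an object of $\ca$.
\end{enumerate}
\end{defn}

\begin{defn}\label{D:S}
A complete local singularity $S$ belongs to the class $\SMAL$ if there is a triangle equivalence $\Dsg(S)\cong\Dsg(S')$, where $S'$ is a complete local isolated Gorenstein threefold singularity admitting a small resolution.
\end{defn}

The following is the main theorem of \cite{KKP}.

\begin{thm}[{\cite[Theorem 1.11]{KKP}}]\label{T:KKP}
Let $s$ be an isolated singular point of a complex projective Gorenstein variety $X$ of odd dimension $d$. Suppose that $\widehat{\co}_{X,s}$ is an ADE-hypersurface singularity or belongs to $\SMAL$.

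If $s$ has an algebraic categorical absorption, then $s$ is \emph{nodal}, that is,
\[
\widehat{\co}_{X,s}\cong\C\llbracket z_0,\dots,z_d\rrbracket/(z_0^2+\dots+z_d^2).
\]
\end{thm}

All singularities in this statement are hypersurface singularities, see Appendix \ref{S:App}. We use nothing else about them, and prove the following stronger result. Here $X$ need not be Gorenstein away from $s$.

\begin{thm}\label{T:Main}
Let $X$ be a complex projective variety. Let $s\in X$ be a closed point such that $\widehat{\co}_{X,s}$ is a non-nodal isolated hypersurface singularity of odd dimension.

Then every admissible subcategory $\Db(R)\subseteq\Db(X)$ has zero image in $\Dsg(\widehat{\co}_{X,s})$. In particular, $s$ has no algebraic categorical absorption and $X$ has no KSOD.
\end{thm}

\begin{ex}
Anticanonical projective cones over del Pezzo surfaces of degree at least $5$ have KSODs, by Kalck--Pavic \cite{KP}. In degree $3$, the cone is a cubic threefold with an isolated triple point. By Theorem \ref{T:Main}, it has no KSOD.
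\end{ex}

\subsection{Obstructions to singular equivalences}
We deduce Theorem \ref{T:Main} from a local statement. It confirms the expectation, expressed in \cite[Section 1.3]{KKP}, that nodes are the only odd-dimensional isolated hypersurface singularities whose singularity category is that of a finite-dimensional algebra.

\begin{thm}\label{T:Local}
Let $S=\C\llbracket z_0,\dots,z_d\rrbracket/(f)$ be a non-nodal isolated singularity with $d$ odd, and let $R$ be a finite-dimensional $\C$-algebra.

Then every full $\C$-linear functor $\Dsg(R)\to\Dsg(S)$ is zero.
\end{thm}

\begin{rem}
The algebra $R$ need not be Gorenstein and the functor need not be exact. The parity of $d$ is essential: by Kn\"orrer periodicity \cite{Kn}, an even-dimensional $A_m$-singularity has the singularity category of $\C[z]/(z^{m+1})$.
\end{rem}

\subsection{Relation to earlier work}
The proof of Theorem \ref{T:KKP} in \cite{KKP}, which is the only earlier one we know, looks for loops and $2$-cycles in quivers. It uses noncommutative crepant resolutions, cluster-tilting theory, the Auslander--Reiten quivers of the ADE-singularities, Auslander--Solberg reduction, and categorical no-loop and no-$2$-cycle theorems. We replace all of this by two elementary arguments about traces. From \cite{KKP} we keep the strategy of comparing $\Dsg(R)$ with $\Dsg(\widehat{\co}_{X,s})$ by means of Orlov's results, and the use of Auslander duality.

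The vanishing of traces on nilpotent elements is an idea of Lenzing \cite{Le}. It also underlies the no-loop theorem \cite{ILP} used in \cite{KKP}. Brav--Gao--Wang \cite{BGW} combine such a vanishing theorem with the Serre pairing to show that smooth proper $0$-Calabi--Yau dg categories in characteristic zero are semisimple. We use the pairing in the same way in Section \ref{S:proofB}. Their theorem does not apply here, since a non-zero periodic category is not proper over $\C$. For selfinjective algebras, it was already known that stable Calabi--Yau dimension $0$ forces Loewy length at most $2$, see Erdmann--Skowro\'nski \cite{ES}.

\subsection{Notations and conventions}
Algebras, categories and functors are $\C$-linear, and $\Sigma$ is the shift functor. We write $\modd R$ for the category of finitely generated right $R$-modules and $\Db(R)$ for its bounded derived category. Varieties may be reducible. In Theorem \ref{T:KKP}, the number $d$ is understood to be the dimension of $X$ at $s$, as the conclusion requires. This is automatic if $X$ is connected, since $X$ is Cohen--Macaulay.

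\subsection{Roadmap}
Section \ref{S:Summary} states three propositions and derives the theorems from them. The propositions are proved, independently of each other, in Sections \ref{S:Prep}, \ref{S:Alg} and \ref{S:Hyp}. Appendix \ref{S:App} deals with the class $\SMAL$.

\section{The main tools and the proofs of the theorems}\label{S:Summary}

\begin{defn}
A \emph{trace} $t$ on a category $\cc$ is a family of linear maps $t\colon\End_\cc(M)\to\C$, one for each object $M$, such that
\[
t(ba)=t(ab)\qquad\text{for all } a\colon M\to N \text{ and } b\colon N\to M.
\]
It is \emph{non-degenerate} if for every $a\neq0$ there is some $b$ with $t(ba)\neq0$.
\end{defn}

No compatibility with shifts or triangles is required.

\subsection*{The argument in a special case}
Let $S=\C\llbracket x,y\rrbracket/(y^2-x^4)$. The module $M=S/(y-x^2)$ has endomorphism algebra $\C[x]/(x^2)$ in $\Dsg(S)$. Auslander duality gives a non-degenerate trace $t$ on $\Dsg(S)$, so $t(x)\neq0$.

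Suppose that $\Dsg(S)$ were the stable module category of a finite-dimensional selfinjective algebra. Then $M$ would come from an indecomposable module $N$, and $x$ from a nilpotent endomorphism $c$ of $N$. Factoring $c$ through its image and swapping the two factors, we would get the contradiction
\[
t(x)=t(c)=t(c|_{cN})=t(c|_{c^2N})=\dots=0.
\]

\subsection{Main tools}
The first proposition connects the global and the local problem. It is a formal consequence of Orlov's work.

\begin{prop}[See Section \ref{S:Prep}]\label{P:Full}
Let $s$ be an isolated singular point of a projective variety $X$, and let $\Db(R)\subseteq\Db(X)$ be admissible.

Then $R$ is finite-dimensional, and pullback along $\Spec\widehat{\co}_{X,s}\to X$ induces a full functor $\Dsg(R)\to\Dsg(\widehat{\co}_{X,s})$.
\end{prop}

The other two propositions generalize the two halves of the special case.

\begin{prop}[See Section \ref{S:Alg}]\label{P:A}
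Let $R$ be a finite-dimensional algebra, and let $F\colon\Dsg(R)\to\cc$ be a functor to a category with a trace $t$.

If $a$ is an endomorphism in $\Dsg(R)$ and $F(a)$ is nilpotent, then $t(F(a))=0$.
\end{prop}

\begin{prop}[See Section \ref{S:Hyp}]\label{P:B}
Let $S=\C\llbracket z_0,\dots,z_d\rrbracket/(f)$ be a non-nodal isolated singularity with $d$ odd.

Then there is a trace on $\Dsg(S)$ such that every non-zero object has a nilpotent endomorphism of non-zero trace.
\end{prop}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T:Local}]
Let $F\colon\Dsg(R)\to\Dsg(S)$ be full and suppose $F(M)\neq0$. By Proposition \ref{P:B}, $F(M)$ has a nilpotent endomorphism of non-zero trace. Since $F$ is full, this endomorphism is of the form $F(a)$. This contradicts Proposition \ref{P:A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Put $S=\widehat{\co}_{X,s}$. By Proposition \ref{P:Full} and Theorem \ref{T:Local}, the exact functor
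\[
\Db(X)\longrightarrow\Dsg(X)\longrightarrow\Dsg(S)
\]
vanishes on every admissible subcategory $\Db(R)$. Hence it vanishes on any algebraic categorical absorption $\ca$ of $s$, and it vanishes identically if $X$ has a KSOD. In both cases it kills the skyscraper sheaf at $s$, in the first case by Definition \ref{D:abs}\ref{I:abs}. But the image of this sheaf is the residue field of $S$, which is non-zero in $\Dsg(S)$ because $S$ is not regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:KKP}]
The ring $\widehat{\co}_{X,s}$ is a hypersurface, by definition in the ADE case and by Lemma \ref{L:S} for the class $\SMAL$. Now apply Theorem \ref{T:Main}.
\end{proof}

\section{Preparations}\label{S:Prep}

Let $X$ and $s$ be as in Proposition \ref{P:Full} and put $S=\widehat{\co}_{X,s}$. An object $M$ of a triangulated category is \emph{homologically finite} if, for every object $N$, we have $\Hom(M,\Sigma^iN)=0$ for almost all $i$. For a closed subset $Z$ of a scheme $Y$, let $\Dsg_Z(Y)$ be the quotient of the category of complexes in $\Db(Y)$ with cohomology supported on $Z$ by its subcategory of perfect complexes.

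\begin{thm}[Orlov]\label{T:Orlov}
Let $Y=X$ or $Y=\Spec S$.
\begin{enumerate}
\item\label{I:hf} The homologically finite objects of $\Db(Y)$ are the perfect complexes \cite[Proposition 1.11]{Or06}.
\item\label{I:supp} The functor $\Dsg_Z(Y)\to\Dsg(Y)$ is fully faithful. For $Z=\Sing(Y)$, every object of $\Dsg(Y)$ is a direct summand of an object in its image \cite[Lemma 2.6 and Proposition 2.7]{Or11}.
\item\label{I:compl} Pullback induces an equivalence $\Dsg_{\{s\}}(X)\to\Dsg_{\{s\}}(\Spec S)$, see \cite[Proposition 3.3 and Lemma 2.4]{Or11}.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition \ref{P:Full}]
Let $\iota\colon\Db(R)\to\Db(X)$ be the embedding and $\lambda$ its left adjoint. The algebra $R\cong\End(\iota R)$ is finite-dimensional, since $X$ is projective. We show that there are full functors $\Dsg(R)\to\Dsg(X)\to\Dsg(S)$.

For the first one, we argue as in \cite[Proposition 1.10]{Or06}. The homologically finite objects of $\Db(R)$ are the perfect complexes, as one sees by mapping a minimal projective resolution to the shifts of $R/\rad R$. The same holds in $\Db(X)$ by Theorem \ref{T:Orlov}\ref{I:hf}. Both $\iota$ and $\lambda$ have right adjoints, so they preserve homologically finite objects. Hence they descend to the singularity categories, together with their unit and counit. The counit $\lambda\iota\to\id$ remains invertible, so $\Dsg(R)\to\Dsg(X)$ is fully faithful.

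The second functor $L\colon\Dsg(X)\to\Dsg(S)$ is induced by flat pullback. The singular locus of $X$ is the disjoint union of $\{s\}$ and a closed subset $Z$. By Theorem \ref{T:Orlov}\ref{I:supp}, any $M,N\in\Dsg(X)$ are direct summands of objects $M_s\oplus M_Z$ and $N_s\oplus N_Z$, where the subscripts indicate supports. The functor $L$ kills $M_Z$ and $N_Z$. It is bijective on $\Hom(M_s,N_s)$ by Theorem \ref{T:Orlov}\ref{I:supp} and \ref{I:compl}. So $L$ is surjective on morphisms from $M_s\oplus M_Z$ to $N_s\oplus N_Z$, and therefore on morphisms from $M$ to $N$.
\end{proof}

\section{Traces and finite-dimensional algebras}\label{S:Alg}

Let $R$ be a finite-dimensional algebra. The following lemma is well-known, cf.\ \cite{KV}. We include the proof.

\begin{lem}\label{L:Module}
Every endomorphism $a$ in $\Dsg(R)$ is of the form $p^{-1}\circ\Sigma^n(c)\circ p$, where $n\in\Z$, $c$ is an endomorphism in $\modd R$, and $p$ is an isomorphism in $\Dsg(R)$.
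\end{lem}

\begin{proof}
View $\Db(R)$ as the homotopy category of bounded above complexes of finitely generated projective modules with bounded cohomology. Write $a=v^{-1}u$ for chain maps $u,v\colon M\to M'$, where $v$ sits in a triangle
\[
C\longrightarrow M\xrightarrow{\ v\ }M'\longrightarrow\Sigma C
\]
with a bounded complex of projectives $C$. Choose $n$ such that $C^i=0$ and $H^i(M)=0$ for all $i\leq-n$. Let $p\colon M\to T=M/M^{>-n}$ be the projection onto the brutal truncation. Its kernel is perfect, so $p$ is invertible in $\Dsg(R)$.

For degree reasons, every chain map $C\to T$ is zero. So $p=wv$ in $\Db(R)$ for some $w\colon M'\to T$. Again for degree reasons, the chain map $wu$ vanishes on $M^{>-n}$. So $wu=c'p$ for some $c'\colon T\to T$. In $\Dsg(R)$ we obtain $pa=wu=c'p$.

Finally, $T$ has cohomology only in degree $-n$. Hence $T\cong\Sigma^nN$ in $\Db(R)$ for a module $N$, and $c'$ corresponds to $\Sigma^n(c)$ for some $c\in\End_R(N)$.
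\end{proof}

\begin{proof}[Proof of Proposition \ref{P:A}]
Traces and nilpotence are invariant under conjugation. By Lemma \ref{L:Module}, it is therefore enough to prove the following for every functor $G\colon\modd R\to\cc$:
\begin{center}
if $c\in\End_R(N)$ and $G(c)$ is nilpotent, then $t(G(c))=0$.
\end{center}
We use induction on $\dim_\C N$. If $c$ is surjective, then it is invertible. So $G(c)$ is both invertible and nilpotent, which forces $\End_\cc(G(N))=0$.

Otherwise, write $c=jq$, with the surjection $q\colon N\to cN$ and the inclusion $j\colon cN\to N$. Then $qj$ is an endomorphism of the smaller module $cN$, and $G(qj)$ is nilpotent because $(qj)^{m+1}=qc^mj$ for all $m$. By the trace property and induction,
\[
t(G(c))=t(G(j)G(q))=t(G(q)G(j))=t(G(qj))=0.\qedhere
\]
\end{proof}

\section{Traces and hypersurface singularities}\label{S:Hyp}

\subsection{Setting the stage}\label{S:Stage}
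Let $P=\C\llbracket z_0,\dots,z_d\rrbracket$ with maximal ideal $\fm$. Let $0\neq f\in\fm^2$ be such that $S=P/(f)$ has an isolated singularity.

A \emph{matrix factorization} of $f$ is a $\Z/2$-graded free $P$-module $E$ of finite rank, with an odd endomorphism $\delta$ such that $\delta^2=f\cdot\id$. The shift $\Sigma E$ has the opposite grading and the differential $-\delta$. For a homogeneous $P$-linear map $x\colon E\to E$, put $[\delta,x]=\delta x-(-1)^{|x|}x\delta$. We call $x$ \emph{closed} if $[\delta,x]=0$, and we call the maps $[\delta,x]$ \emph{null-homotopic}. In the homotopy category, morphisms $E\to E$ are closed even maps, and morphisms $E\to\Sigma E$ or $\Sigma E\to E$ are closed odd maps, all taken modulo null-homotopic maps.

We use two classical results. For the first, see also \cite[Chapters 1 and 7]{Yo}. For the second, see also \cite[Section 3]{Mu}.

\begin{thm}[Eisenbud \cite{Ei}, Buchweitz \cite{Bu}]\label{T:MF}
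The category $\Dsg(S)$ is triangle equivalent to the homotopy category of matrix factorizations of $f$. In particular, $\Sigma^2\cong\id$. This category is Krull--Schmidt, and each object is isomorphic to a factorization for which $\delta$ has entries in $\fm$.
\end{thm}

\begin{thm}[Auslander \cite{Au}]\label{T:AD}
The morphism spaces of $\Dsg(S)$ are finite-dimensional, and there are isomorphisms $\Hom(M,\Sigma^{d-1}N)\cong\Hom(N,M)^*$, natural in $M$ and $N$.
\end{thm}

\subsection{Recognizing nodal singularities}
The map $\theta$ in the next proof is modelled on the standard Clifford generators acting on the stabilized residue field, cf.\ \cite[Section 5.5]{Dy}.

\begin{lem}\label{L:Node}
Suppose that $\Dsg(S)$ has an object $E$ such that $\End(E)=\C$ and every non-zero morphism $E\to\Sigma E$ has a left inverse. Then $S$ is nodal.
\end{lem}

\begin{proof}
Suppose not. By the Morse lemma, the quadratic part of $f$ is degenerate. After a linear change of coordinates, it does not involve $z_0$. Writing $\partial=\partial/\partial z_0$, we then have
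\[
\partial f=\sum_{i=0}^d g_iz_i\qquad\text{with } g_i\in\fm.
\]

View $E$ as a matrix factorization and fix a homogeneous basis. Write $x(0)$ for the constant term of a matrix $x$ over $P$. By Theorem \ref{T:MF}, we may assume $\delta(0)=0$. Then all null-homotopic maps have constant term zero.

The $P$-module $\End(E)$ has length one, so it is killed by $\fm$. Thus there are odd maps $h_i$ with $[\delta,h_i]=z_i\cdot\id$. Differentiating $\delta^2=f\cdot\id$ gives $[\delta,\partial\delta]=\partial f\cdot\id$. Hence the odd map
\[
\theta=\partial\delta-\sum_{i=0}^d g_ih_i
\]
is closed. Its constant term $A=\theta(0)$ is the coefficient of $z_0$ in $\delta$. Comparing the coefficients of $z_0^2$ in $\delta^2=f\cdot\id$, and those of $z_0$ in $[\delta,h_0]=z_0\cdot\id$, we get
\[
A^2=0\qquad\text{and}\qquad A\,h_0(0)+h_0(0)\,A=\id.
\]
The second equation shows $A\neq0$. So $\theta$ is a non-zero morphism $E\to\Sigma E$, and by assumption there is a map $\eta$ such that $\eta\theta-\id$ is null-homotopic. Taking constant terms gives $\eta(0)A=\id$. But then $A=\eta(0)A^2=0$, a contradiction.
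\end{proof}

\subsection{Proof of Proposition \ref{P:B}}\label{S:proofB}
Since $d$ is odd and $\Sigma^2\cong\id$, Theorem \ref{T:AD} gives natural isomorphisms
\[
\phi\colon\Hom(M,N)\longrightarrow\Hom(N,M)^*.
\]
Define $t$ on $\End(M)$ to be the linear form $\phi(\id_M)$. For $a\colon M\to N$ and $b\colon N\to M$, naturality in the two variables gives
\[
t(ba)=\phi(a)(b)=t(ab).
\]
So $t$ is a trace, and it is non-degenerate because $\phi$ is injective.

Suppose that $t$ vanishes on all nilpotent endomorphisms of some object $M\neq0$. Let $E$ be an indecomposable summand of $M$. Extending an endomorphism of $E$ by zero preserves its trace and its nilpotence. So $t$ vanishes on the nilpotent elements of the finite-dimensional local algebra $\End(E)$.

If $a\in\rad\End(E)$, then $ba$ is nilpotent for every $b\in\End(E)$. Hence $t(ba)=0$ for all $b$, and $a=0$ by non-degeneracy. This shows $\End(E)=\C$. If $\theta\colon E\to\Sigma E$ is non-zero, then non-degeneracy gives $\eta\colon\Sigma E\to E$ with $\eta\theta\neq0$. Thus $\eta\theta$ is a non-zero scalar, and $\theta$ has a left inverse. By Lemma \ref{L:Node}, $S$ is nodal, contrary to our assumption. \qed

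\appendix
\section{The singularities of the class \texorpdfstring{$\SMAL$}{S}}\label{S:App}

The following fact is noted in \cite[Remark 1.4]{KKP}. We need it only to see that Theorem \ref{T:Main} contains Theorem \ref{T:KKP}, and we derive it from the classical sources.

\begin{lem}\label{L:S}
Let $S$ be a complete local Gorenstein $\C$-algebra with residue field $\C$. If $S\in\SMAL$, then $S$ is a hypersurface.
\end{lem}

\begin{proof}
Let $S'$ be as in Definition \ref{D:S}. By Reid \cite{Re}, an isolated Gorenstein threefold singularity with a small resolution is compound Du Val. In particular, $S'$ is a hypersurface. So $\Sigma^2\cong\id$ on $\Dsg(S)\cong\Dsg(S')$ by Theorem \ref{T:MF}.

Since $S$ is Gorenstein, $\Ext^i_S(\C,\C)\cong\Hom_{\Dsg(S)}(\C,\Sigma^i\C)$ for $i>\dim S$, see \cite[Section 6.3]{Bu}. Hence the Betti numbers of the residue field are eventually periodic, and thus bounded. By a theorem of Gulliksen, a complete local ring with this property is a hypersurface, see \cite[Remark 8.1.1(3)]{Av}.
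\end{proof}

\end{document}
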